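# Eigenvalues of the Bloch–Torrey Operator Outside an Obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator $-\Delta+igx_1$, which has no spectrum in $\mathbb R^d$, acquires infinitely many eigenvalues as soon as an obstacle is removed. In odd dimensions, for all $g$ outside a set of Hausdorff dimension zero, they obey a Weyl law whose constant does not depend on the obstacle.

## 1. Introduction

The Bloch–Torrey operator of a domain $\Omega\subset\mathbb R^d$ is
$$A=-\Delta+igx_1,\qquad g\in\mathbb R\setminus\{0\},$$
together with a boundary condition. It governs the magnetization of spins diffusing in a field gradient. In a bounded domain it has infinitely many eigenvalues, while in the whole space its spectrum is empty [Al]. Outside an obstacle it has no essential spectrum [AGH2], so its spectrum is either discrete or empty. For $d\ge2$, eigenvalues have been found in the semiclassical regime of large $|g|$, under nondegeneracy conditions on the boundary [AH, AGH1, AGH2]. Here we prove that they always exist, and we count them.

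Let $d\ge2$ and let $O\subset\mathbb R^d$ be a nonempty bounded open set with Lipschitz boundary. Set $K=\overline O$, and suppose that $\Omega=\mathbb R^d\setminus K$ is connected. Let $A$ be the usual maximal accretive realization in $L^2(\Omega)$ [GH]. The boundary condition is Dirichlet, Neumann, or Robin with a nonnegative constant coefficient. The eigenvalues $\lambda_j$ are repeated according to algebraic multiplicity.

**Theorem 1.** *For every $g\neq0$, $A$ has infinitely many nonreal eigenvalues. The series $\sum e^{-t\lambda_j}$ converges absolutely for $t>0$, and*
$$\sum_j e^{-t\lambda_j}=-|K|\,(4\pi t)^{-d/2}\bigl(1+O(\sqrt t)\bigr)\qquad\text{as }t\to0. \tag{1}$$

Formula (1) involves a great deal of cancellation, and the eigenvalues are far more numerous than it suggests. For an interval $I\subset(-\pi,\pi]$, let $N(r,I)$ count those with $|\lambda_j|\le r$ and $\arg\lambda_j\in I$. Set
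$$M=M(r)=r^{3d/2}(\log r)^{1-d}.$$

**Theorem 2.** *Let $d\ge3$ be odd, and impose the Dirichlet or the Neumann condition. Then $N(r,I)=O(M(r))$ for every $g\ne0$. For all $g$ outside a set of Hausdorff dimension zero, and for every $I$,*
$$\lim_{r\to\infty}\frac{N(r,I)}{M(r)}=\frac{4(d-1)}{3\pi\,d!\,|g|^d}\Bigl(\frac23\Bigr)^{d-2}\int_{I\cap(-\pi/3,\pi/3)}\cos^{d-2}\frac{3\theta}2\,d\theta .$$

In $\mathbb R^3$ the total number of eigenvalues of modulus at most $r$ is therefore asymptotic to
$$\frac{32}{81\pi}\,\frac{r^{9/2}}{|g|^3\log^2r},$$
whatever the size and shape of the obstacle. The eigenvalues fill the sector $|\arg\lambda|<\pi/3$. In one dimension, by contrast, they follow its two edges [GHH]; compare [Ko] for the Stark operator on the line.

Neither theorem is accessible to the semiclassical method, which locates eigenvalues near the left margin of the spectrum. For Theorem 1 we adapt Lidskii's trace argument [S]. For Theorem 2 we use several ideas from the theory of scattering resonances:

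- singular value bounds for determinants [Z];
- the min–max principle at imaginary frequencies [LP];
- a factor $i$ that prevents cancellation, as in even-dimensional scattering [C2];
- plurisubharmonicity in a parameter [C1, DV].

No self-adjoint structure is available at any real $g$. We find one at a very small complex gradient, and carry the resulting estimate back along curves on which our upper bound is harmonic.

Grebenkov and Helffer [GH] conjectured that $A$ has discrete spectrum in the exterior of a disk, and more generally in any smooth domain with a boundary point at which the normal is parallel to the gradient. Theorem 1 proves this for all exterior domains and all $g\neq0$. Unbounded boundaries are not treated here. We do not know whether the exceptional set in Theorem 2 is empty, nor whether the Weyl law holds in even dimensions.

## 2. Outline of proof

In this section both theorems are deduced from two lemmas, which are proved in §§3–6. We write $s_j$ for singular values, and $C,c$ for positive constants that may change from line to line.

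The semigroup $T^0_t$ of $-\Delta+igx_1$ in the whole space has kernel
$$(4\pi t)^{-d/2}\exp\Bigl(-\frac{g^2t^3}{12}-\frac{igt(x_1+y_1)}2-\frac{|x-y|^2}{4t}\Bigr), \tag{2}$$
so $\|T^0_t\|=e^{-g^2t^3/12}$. Extend $T_t=e^{-tA}$ by zero to $L^2(\mathbb R^d)$, and set $E_t=T_t-T_t^0$.

**Lemma 3.** *There is $\delta>0$ such that $s_j(E_t)\le C_t\exp(-c_tj^\delta)$ for each $t\in(0,1]$. Moreover, $\operatorname{tr}E_t$ has the asymptotics on the right side of* (1).

*Proof of Theorem 1.* Fix $t\in(0,1]$. The Neumann series gives $\|(1-\zeta T_t^0)^{-1}\|\le\exp(C\log^{3/2}|\zeta|)$ for $|\zeta|\ge2$. By Lemma 3, the entire function
$$f(\zeta)=\det\bigl(1-\zeta E_t(1-\zeta T_t^0)^{-1}\bigr)$$
satisfies $\log|f(\zeta)|\le C(\log|\zeta|)^C$ for $|\zeta|\ge2$. Thus it has order zero.

Since $1-\zeta T_t=(1-\zeta E_t(1-\zeta T_t^0)^{-1})(1-\zeta T^0_t)$, the zeros of $f$ are the reciprocals of the nonzero eigenvalues of $T_t$, with multiplicity. The corresponding Riesz subspaces are finite-dimensional and invariant under the semigroup, so these eigenvalues are exactly the numbers $e^{-t\lambda_j}$.

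Hadamard's theorem now gives $f(\zeta)=\prod(1-\zeta e^{-t\lambda_j})$, with $\sum|e^{-t\lambda_j}|<\infty$. Differentiating at $0$ yields $\sum e^{-t\lambda_j}=\operatorname{tr}E_t$, which proves (1). If only finitely many $\lambda_j$ were nonreal, the real part of the sum would stay bounded below as $t\to0$, contrary to (1). ∎

We turn to Theorem 2. Complex conjugation reduces it to $g>0$. A translation of $O$ shifts all eigenvalues by a constant, so we may assume $0\in O$. Write $g=a^3$ and $\Sigma=\{z\ne0:|\arg z|<\pi/3\}$. Define
$$w(z)=\tfrac43\operatorname{Re}z^{3/2}\ \text{ in }\Sigma,\qquad w=0\ \text{ elsewhere},\qquad W=\frac{w^d}{2^{d-2}\,d!}.$$

**Lemma 4.** *For each large $r$ there is a function $D_r(z,a)$, holomorphic near $\{|z|\le4,\ |a|\le r^{1/40}\}$, with the following properties as $r\to\infty$.*

(i) *For fixed $a>0$, the zeros of $D_r(\cdot,a)$ are the numbers $\lambda_j/(a^2r)$ in this disc, together with $O(r^{d/2})$ others. Also $\log|D_r(-1,a)|\ge-o(M)$.*

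(ii) *Uniformly for $|z|\le4$ and for $\beta$ in bounded subsets of $[-1/40,\infty)$,*
$$\max_{|a|=r^{-\beta}}\log|D_r(z,a)|\le M\bigl((1+\beta)^{1-d}W(z)+o(1)\bigr).$$

(iii) *For each $z\in(0,4)$,*
$$\log|D_r(z,i/r)|\ge M\bigl(2^{1-d}W(z)-o(1)\bigr).$$

Thus (iii) says that the bound (ii) is attained when $\beta=1$ and $z>0$.

*Proof of Theorem 2.* The bound $N=O(M)$ follows from (i), (ii) and Jensen's formula centered at $z=-1$.

For the asymptotics we use the compactness theorem [H, Theorem 4.1.9]. Suppose that subharmonic functions $v_j$ on a domain are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$, and along it $\limsup\sup_Ev_j\le\sup_Ev$ for every compact $E$.

*Step 1.* Fix $0<c<w(2)$. The set $\Sigma_c=\{|z|<4,\ w(z)>c\}$ is connected, and contains a positive number $z_c$ with $w(z_c)=2c$. On $\Sigma_c$ the function
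$$v_r(z)=M^{-1}\max_\theta\,\log\bigl|D_r\bigl(z,\,e^{i\theta}r^{\,1-4z^{3/2}/(3c)}\bigr)\bigr|$$
is subharmonic. Here $1+\beta=w(z)/c$, so (ii) gives
$$v_r(z)\le\frac{c^{d-1}w(z)}{2^{d-2}d!}+o(1).$$
The main term is harmonic, and by (iii) it is attained in the limit at $z_c$. By compactness and the maximum principle, $v_r$ converges to it in $L^1_{\rm loc}(\Sigma_c)$.

Let $\mathcal D\subset\Sigma\cap\{|z|<2\}$ be a closed disc, and let $m_r$ be the maximum of $M^{-1}\log|D_r(z,a)|$ over $z\in\mathcal D$ and $|a|\le1$. Given $z_0$ interior to $\mathcal D$, let $c$ increase to $w(z_0)$. Since $\beta>0$ on $\Sigma_c$, we obtain
$$\liminf_{r\to\infty}m_r\ge\sup_{\mathcal D}W. \tag{3}$$

*Step 2.* Let $m_r$ be attained at $(z_r,a_r)$, and set $f_r(a)=M^{-1}\log|D_r(z_r,a)|$. By (ii), $f_r\le C$ for $|a|\le r^{1/40}$. Fix $R\ge4$. The three circles theorem shows that, for a suitable $C_R$,
$$\psi_r=m_r+C_R/\log r-f_r$$
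is nonnegative and superharmonic for $|a|<4R$. Moreover $\psi_r(a_r)=C_R/\log r$. The Riesz decomposition and Harnack's inequality then give, for $|a|\le R$,
$$\psi_r(a)\le\frac C{\log r}+\int_{|a'|\le2R}\log\frac C{|a-a'|}\,d\sigma_r(a'),\qquad\|\sigma_r\|\le\frac C{\log r}.$$

Let $\nu$ be a probability measure on $\{|a|\le R\}$ that gives mass $O(s^\delta)$ to discs of radius $s$, for some $\delta>0$. By Minkowski's inequality, $\|\psi_r\|_{L^2(\nu)}\le C/\log r$. This is square summable along $r=2^j$, so $\psi_{2^j}\to0$ almost everywhere with respect to $\nu$. By Frostman's lemma, the set where this convergence fails has Hausdorff dimension zero. We discard these sets for all integers $R$ and all rational discs $\mathcal D$.

*Step 3.* Fix a remaining $a>0$, let $r=2^j$, and set $u_r=M^{-1}\log|D_r(\cdot,a)|$. By (i) and (ii), every subsequence has a further subsequence converging on $\{|z|<2\}$ to a subharmonic $v\le W$.

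By (3) and Step 2, $\sup_{\mathcal D}v\ge\sup_{\mathcal D}W$ for every rational $\mathcal D$. Upper semicontinuity gives $v=W$ in $\Sigma$. Outside $\overline\Sigma$ we have $v\le0$, while $v(-1)=0$ by (i), so $v=0$ there. Hence $u_r\to W$ in $L^1_{\rm loc}$.

The counting measure of the points $\lambda_j/(a^2r)$, divided by $M$, therefore converges weakly to $\Delta W/2\pi$. This measure has density
$$\frac{2d(d-1)}{\pi\,d!}\Bigl(\frac23\Bigr)^{d-2}|z|^{3d/2-2}\cos^{d-2}\Bigl(\frac32\arg z\Bigr)$$
in $\Sigma$, and vanishes elsewhere. Integrate over sectors of radius between $1/2$ and $1$. By monotonicity the convergence is uniform in the radius, which removes the restriction $r=2^j$. Since $M(r/a^2)\sim g^{-d}M(r)$, the theorem follows. ∎

## 3. The determinant

In §§3–5, $d\ge3$ is odd, $|z|\le4$, and $|a|\le r^{1/40}$. Set $\mu=rz$ and $\tau=r^{-11/10}$, so that
$$\tau\,(1+|a^2\mu|+|a|^3)=o(1). \tag{4}$$

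**The free resolvent.** Write $(x-y)^2=\sum(x_j-y_j)^2$, also for complex $x,y$, and let
$$k_t(x,y)=(4\pi t)^{-d/2}\exp\Bigl(a^2\mu t-\frac{a^6t^3}{12}-\frac{ia^3t(x_1+y_1)}2-\frac{(x-y)^2}{4t}\Bigr).$$
For $a>0$ and every $\mu$, $G=\int_0^\infty k_t\,dt$ is the inverse of $P=-\Delta+ia^3x_1-a^2\mu$ in $\mathbb R^d$.

Let $\Gamma$ come in from $+\infty$ with $\arg t=-2\pi$, circle the origin counterclockwise, and return to $+\infty$ with $\arg t=0$. Set
$$V(x,y)=\frac12\int_\Gamma k_t(x,y)\big|_{a=1}\,dt .$$
This function is entire and symmetric. Since $\Gamma$ has no finite endpoint, $V$ solves $(-\Delta+ix_1-\mu)V=0$ in each variable.

Because $d$ is odd, the two rays of $\Gamma$ contribute equally. Rescaling $t$ gives $G=G_s+V_a$, where
$$V_a(x,y)=a^{d-2}V(ax,ay),\qquad G_s=\int_0^\tau k_t\,dt-\frac12\int_{|t|=\tau}k_t\,dt. \tag{5}$$
We use (5) to define $G$ for complex $a$. The kernel $G_s$ does not depend on the choice of $\tau$. It is holomorphic in the two quantities $a^2\mu$ and $ia^3$, and real when both are real. When both vanish, it is the Newtonian kernel $G_0$.

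Let $\mathcal K$ be the space of elements of $H^{-1}(\mathbb R^d)$ supported in $K$. Kernels are regarded as bilinear forms on $\mathcal K$, and forms are identified with operators. A superscript $T$ denotes the transpose.

**Negligible operators.** For an arbitrary fixed $C$, write $L(B)=\log\det(1+r^C|B|)$. Call $B$ *negligible* if $L(B)=o(M)$ for every $C$. Recall from [S] that
$$|\det(1+B)|\le\det(1+|B|),\qquad L(B+B')\le L(B)+L(B').$$

An operator of rank $O(\tau^{-d})$ and norm $O(r^C)$ is negligible. So is a kernel that is holomorphic and $O(e^{C/\tau})$ on a fixed large polydisc. Indeed, truncating its Taylor series in $x$ at degree $\ell$ gives an approximation of rank $O(\ell^d)$ with error $O(e^{C/\tau}2^{-\ell})$. Thus $L=O(\tau^{-d-1})$, which is $o(M)$ because $\frac{11}{10}(d+1)<\frac32d$.

Let $G_*=(1-\Delta)^{-1}$. Then $G_s=G_1+B$, where
$$G_1=G_*+\int_0^\tau\bigl(k_t-e^{t(\Delta-1)}\bigr)dt,\qquad B=-\int_\tau^\infty e^{t(\Delta-1)}dt-\frac12\int_{|t|=\tau}k_t\,dt.$$
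The kernel $B$ is negligible by the preceding remark.

Up to a scalar factor, $k_t$ is $e^{t\Delta}$ multiplied on both sides by $e^{-ia^3tx_1/2}$. Since $\|e^{t\Delta}\|_{H^{-1}\to H^1}\le C/t$, the integrand in $G_1$ has norm at most $C(1+|a^2\mu|+|a|^3)$ on $\mathcal K$. Hence $G_1=G_*+o(1)$ by (4).

The same estimate with $\tau=1$ shows that $G_s$ is bounded on $\mathcal K$ for $|a^2\mu|+|a|^3\le1$. By holomorphy, in that range
$$\|G_s-G_0\|\le C(|a^2\mu|+|a|^3). \tag{6}$$

**The boundary operator.** In the Dirichlet case set $\mathcal H=\mathcal K$, $F=1$ and $S=G$.

In the Neumann case let $\mathcal H$ be the space of harmonic functions in $H^1(O)$, and set
$$\mathfrak q(u,v)=\int_O\nabla u\cdot\nabla v+(ia^3x_1-a^2\mu)uv,\qquad F\phi=\mathfrak q(\phi,\cdot)\in\mathcal K,\qquad S=\mathfrak q-F^TGF.$$

In both cases $\|F\|\le r^C$, and we claim that
$$S=S_1+B_1\pm F^TV_aF, \tag{7}$$
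where $S_1$ is holomorphic with bounded inverse and $B_1$ is negligible.

In the Dirichlet case take $S_1=G_1$ and $B_1=B$. In the Neumann case, let $\mathfrak q_*,F_*$ be defined with the potential $ia^3x_1-a^2\mu$ replaced by $1$. The form $S_*=\mathfrak q_*-F_*^TG_*F_*$ is coercive by the trace theorem, because
$$S_*(\phi,\bar\phi)=\inf_{v\in H^1(\mathbb R^d)}\Bigl(\|\phi-v\|^2_{H^1(O)}+\|v\|^2_{H^1(\Omega)}\Bigr).$$
Choose an orthogonal projection $\Pi$ of rank $O(\tau^{-d})$ on $\mathcal H$ with $\|(1-\Pi)\phi\|_{L^2}\le\tau\|\phi\|$. Set
$$\mathfrak q_1=\mathfrak q_*+(\mathfrak q-\mathfrak q_*)(1-\Pi),\qquad F_1=F_*+(F-F_*)(1-\Pi).$$
By (4), $S_1=\mathfrak q_1-F_1^TG_1F_1$ equals $S_*+o(1)$. The remaining terms are $F^TV_aF$, $F^TBF$, and an operator of rank $O(\tau^{-d})$ and norm $O(r^C)$. This proves (7).

We define
$$D_r(z,a)=\det(S_1^{-1}S).$$

**Its zeros.** Fix $a>0$ and put $\lambda=a^2\mu$. In the Dirichlet case let $U=G:\mathcal H\to L^2(\mathbb R^d)$, and let $\mathcal R=(A-\lambda)^{-1}\oplus0$. In the Neumann case let $U\phi=1_O\phi-GF\phi$, and let $\mathcal R=(A-\lambda)^{-1}\oplus(A_O-\lambda)^{-1}$, where $A_O$ is the Neumann realization in $O$. Then
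$$\mathcal R=G\mp US^{-1}U^T,\qquad\partial_\lambda S=\pm U^TU, \tag{8}$$
with the upper signs in the Dirichlet case.

It suffices to check (8) for $\operatorname{Re}\lambda<0$. In the Dirichlet case it holds because $H^1_0(\Omega)$ is the annihilator of $\mathcal K$. In the Neumann case, let $\tilde{\mathfrak q}$ be the form of $P$ on $H^1(O)\oplus H^1(\Omega)$. The function $U\phi$ has jump $\phi$ across $\partial O$. It is $\tilde{\mathfrak q}$-orthogonal to functions without jump, and $S(\phi,\psi)=\tilde{\mathfrak q}(U\phi,U\psi)$. Both identities follow from this orthogonal decomposition.

In either case,
$$\operatorname{Re}S(\phi,\bar\phi)=\|\nabla U\phi\|^2-\operatorname{Re}\lambda\,\|U\phi\|^2,$$
where the gradient is taken separately in $O$ and $\Omega$. We recover $\phi$ as $PU\phi$ in the Dirichlet case and as the jump of $U\phi$ in the Neumann case. Hence $S$ is invertible for $\operatorname{Re}\lambda<0$, and
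$$\|S^{-1}\|\le r^C\qquad\text{at }z=-1. \tag{9}$$

Integrate (8) around a small circle. Since $G$ and $U$ are entire, cyclicity of the trace gives
$$-\frac1{2\pi i}\operatorname{tr}\oint\mathcal R\,d\lambda=\frac1{2\pi i}\operatorname{tr}\oint S^{-1}\partial_\lambda S\,d\lambda .$$
The left side is the algebraic multiplicity, and the right side is the order of vanishing of $D_r$. Finally, $A_O$ is a bounded perturbation of the Neumann Laplacian, so it has $O(r^{d/2})$ eigenvalues of modulus $O(r)$. This proves the first assertion of Lemma 4(i).

## 4. The upper bound

Fix a small $\varepsilon>0$. We first show that
$$\log|V(x,y)|\le w(\mu)+C\varepsilon r^{3/2}\qquad\text{if all }|x_j|,|y_j|\le\varepsilon r, \tag{10}$$
for large $r$, with $C$ independent of $\varepsilon$.

Take the circle in $\Gamma$ to have radius $\varepsilon\sqrt r$. On it the exponent is $O(\varepsilon r^{3/2})$. Let $\theta_0$ be the point of $[-\pi/6,\pi/6]$ nearest to $\frac12\arg\mu$. Rotate both rays through the angle $\theta=(1-\varepsilon)\theta_0$, and put $\kappa=\cos3\theta\ge\varepsilon$. On the rays the real part of the exponent is at most
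$$(\kappa|\mu|+C\varepsilon r)|t|-\kappa|t|^3/12+C\varepsilon r^{3/2}.$$
Its maximum is at most $\frac43\kappa|\mu|^{3/2}+C\varepsilon r^{3/2}$. Since $w(\mu)=\frac43|\mu|^{3/2}\cos3\theta_0$ and $\kappa\le\cos3\theta_0+2\varepsilon$, (10) follows.

Let $\mathcal E$ be the space of solutions of $(-\Delta+ix_1-\mu)u=0$ in the Hardy space of the polydisc of radius $\varepsilon r$. Then $V\in\mathcal E\otimes\mathcal E$, and the logarithm of its norm obeys (10). Thus $V_a=a^{d-2}\Lambda V\Lambda^T$, where $\Lambda u=u(a\,\cdot)$ is regarded as a functional on $\mathcal K$.

Let $n(\ell)$ be the number of multi-indices $\alpha$ with $|\alpha|<\ell$ and $\alpha_1\le1$. Then
$$n(\ell+1)-n(\ell)\sim\frac{2\ell^{d-2}}{(d-2)!}.$$
If these $n(\ell)$ Taylor coefficients of $u\in\mathcal E$ vanish, the differential equation forces all coefficients of degree less than $\ell$ to vanish. Therefore
$$s_{n(\ell)+1}(\Lambda)\le C\bigl(C|a|/\varepsilon r\bigr)^\ell .$$
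By Horn's inequality [S], the singular values of $\Lambda V\Lambda^T$ are weakly log-majorized by $\|V\|\,s_j(\Lambda)^2$. Consequently, for $|a|=r^{-\beta}$,
$$L(V_a)\le\sum_{\ell\ge0}\bigl(n(\ell+1)-n(\ell)\bigr)\log\Bigl(1+e^{\,w(\mu)+C\varepsilon r^{3/2}-2\ell((1+\beta)\log r-C_\varepsilon)}\Bigr).$$

Compare the sum with the integral
$$\int_0^\infty\frac{2\ell^{d-2}}{(d-2)!}\,(p-q\ell)_+\,d\ell=\frac2{d!}\,\frac{p^d}{q^{d-1}}, \tag{11}$$
and let $\varepsilon\to0$. We obtain
$$L(V_a)\le M\bigl((1+\beta)^{1-d}W(z)+o(1)\bigr).$$
Together with (7), this proves Lemma 4(ii).

At $z=-1$ we have $W=0$, so $S-S_1$ is negligible there. Since $D_r^{-1}=\det(1-S^{-1}(S-S_1))$, the bound (9) completes the proof of Lemma 4(i).

## 5. The lower bound

Now fix $z>0$ and take $a=i/r$. Then
$$P=-\Delta+r^{-3}x_1+z/r$$
has real coefficients, and $G_s$ is real. The kernel $V^*(x,y)=V(ix,iy)$ is also real, but $a^{d-2}$ is imaginary because $d$ is odd. Thus $S=X+iY$ with $X$ and $Y$ real and symmetric, where
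$$X=S_1+B_1,\qquad Y=\pm r^{2-d}F^TV^*(x/r,y/r)F.$$

**Positivity of $X$.** We claim that $X\ge c/r$. In the Dirichlet case $X=G_s$, and the claim follows from (6).

In the Neumann case, the form corresponding to $a=0$ is
$$X_0(\phi,\phi)=\inf_{v\in C_0^\infty}\Bigl(\|\nabla(\phi-v)\|_{L^2(O)}^2+\|\nabla v\|_{L^2(\Omega)}^2\Bigr).$$
The Poincaré inequality in $O$, the Sobolev inequality in $\Omega$ and the trace theorem give $X_0(\phi,\phi)\ge c\|\nabla\phi\|^2$. Also $F\phi$ differs by $O(\|\phi\|/r)$ from a functional of norm at most $\|\nabla\phi\|$. Using (6), we get
$$X(\phi,\phi)\ge c\|\nabla\phi\|^2+\frac z{2r}\|\phi\|_{L^2}^2-\frac Cr\|\nabla\phi\|\,\|\phi\|-\frac C{r^2}\|\phi\|^2\ge\frac cr\|\phi\|^2 .$$

It follows that $|\det(S_1^{-1}X)|^{-1}=|\det(1-X^{-1}B_1)|\le e^{o(M)}$. Let $\sigma_j$ be the eigenvalues of $X^{-1/2}YX^{-1/2}$, which are real. Then
$$\log|D_r(z,i/r)|\ge\sum_j\log|1+i\sigma_j|-o(M)\ge\sum_j\log^+|\sigma_j|-o(M). \tag{12}$$

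**Large eigenvalues of $Y$.** Write $\xi=(\xi_1,\xi')$. Let $\mathcal Q_\ell$ be the space of real polynomials
$$Q(\xi)=\sum Q_\alpha\xi^\alpha=p_0(\xi')+\xi_1p_1(\xi')$$
of degree less than $\ell$. It has dimension $n(\ell)$. Set $\|Q\|=\sum|Q_\alpha|\mu^{|\alpha|/2}$.

**Lemma 5.** *Let $\ell\le Cr^{3/2}/\log r$, and let $Q\in\mathcal Q_\ell$ satisfy $Q(\xi_1,-\xi')=\pm Q(\xi)$. Then, uniformly in $\ell$ and $Q$,*
$$\pm\,Q(\partial_x)Q(\partial_y)V^*(0,0)\ge e^{\,w(\mu)-o(r^{3/2})}\|Q\|^2 .$$

Granting this, we finish the proof of Lemma 4(iii). Fix a ball $O'\subset O$ centered at $0$. Solutions of $Pu=0$ satisfy the interior analytic estimates
$$|\partial^\alpha u(0)|\le C^{|\alpha|+1}\alpha!\,\|u\|_{L^2(O')}$$
uniformly in $r$. Since $\ell\le r^{3/2}$, the functional $u\mapsto Q(r\partial)u(0)$ on these solutions is represented by a real $f\in L^2(O')$, depending linearly on $Q$, with
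$$\|f\|\le C^{\ell+1}r^{2\ell}\|Q\|.$$

In the Dirichlet case take $\phi=f$. In the Neumann case solve $\mathfrak q(\psi,\cdot)=f$ in $H^1(O)$, where $\mathfrak q\ge c/r$, and let $\phi$ be the harmonic function with the same trace as $\psi$. In both cases $\langle F\phi,u\rangle=Q(r\partial)u(0)$ for solutions $u$ of $Pu=0$. Therefore
$$Y(\phi,\phi)=\pm r^{2-d}Q(\partial_x)Q(\partial_y)V^*(0,0),\qquad X(\phi,\phi)\le r^CC^{\ell}r^{4\ell}\|Q\|^2,$$
where the sign does not depend on $Q$.

By Lemma 5, $Y$ is definite on the images of the even and the odd parts of $\mathcal Q_\ell$, with opposite signs. Apply the min–max principle to the two parts separately. It shows that at least $n(\ell)$ of the $\sigma_j$ satisfy
$$\log|\sigma_j|\ge w(\mu)-4\ell\log r-o(r^{3/2}).$$
This holds for every $\ell\le w(\mu)/(4\log r)$. By (11) and (12),
$$\log|D_r(z,i/r)|\ge\frac2{d!}\,\frac{w(\mu)^d}{(4\log r)^{d-1}}-o(M)=M\bigl(2^{1-d}W(z)-o(1)\bigr),$$
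which is (iii).

*Proof of Lemma 5.* Normalize $\|Q\|=1$.

*Step 1: reduction to Airy functions.* For $x,y\in\mathbb C$,
$$\frac12\int_\Gamma\frac{e^{\zeta t-t^3/12+t(x+y)/2+(x-y)^2/4t}}{(4\pi t)^{1/2}}\,dt=\frac\pi2\bigl[\operatorname{Ai}(\zeta+x)\operatorname{Ai}(\zeta+y)+\operatorname{Bi}(\zeta+x)\operatorname{Bi}(\zeta+y)\bigr]. \tag{13}$$
Indeed, both sides are symmetric and solve Airy's equation in each variable, so they are determined by their values for $x=y$. There (13) is the known formula [R]
$$\operatorname{Ai}^2(\zeta)+\operatorname{Bi}^2(\zeta)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{\zeta t-t^3/12}\,dt .$$

Return to $x,y\in\mathbb C^d$ with all $|x_j|,|y_j|\le\varepsilon r$. Take the circle in $\Gamma$ to have radius $t_1=\varepsilon\sqrt r$. Its contribution is $O(e^{C\varepsilon r^{3/2}})$, both in $V^*$ and in (13) for $|\zeta|\le\mu$. On the rays insert
$$(4\pi t)^{(1-d)/2}e^{(x'-y')^2/4t}=(2\pi)^{1-d}\int_{\mathbb R^{d-1}}e^{-t|\eta|^2+\eta\cdot(x'-y')}\,d\eta,$$
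and put $\zeta=\mu-|\eta|^2$.

For $|\eta|^2\ge\mu/2$ the integral in $t$ is at most
$$\exp\bigl(w(\mu/2)+C\varepsilon r^{3/2}-t_1(|\eta|^2-\mu/2)\bigr),$$
and the last term controls the growth of $e^{\eta\cdot(x'-y')}$. For $|\eta|^2\le\mu/2$ we use (13), in which the terms $\operatorname{Ai}$ are bounded. Since $w(\mu/2)=2^{-3/2}w(\mu)$, for small $\varepsilon$ we get
$$V^*(x,y)=c_d\int_{|\eta|^2\le\mu/2}e^{\eta\cdot(x'-y')}\operatorname{Bi}(\zeta+x_1)\operatorname{Bi}(\zeta+y_1)\,d\eta+O\bigl(e^{w(\mu)/2}\bigr),$$
with $c_d>0$.

Because $\ell=o(r^{3/2})$, Cauchy's estimates show that the error remains $O(e^{w(\mu)/2})$ after we apply $Q(\partial_x)Q(\partial_y)$ at the origin. By the parity of $Q$, the main term becomes
$$\pm\,c_d\int_{|\eta|^2\le\mu/2}\Psi(\eta)^2\operatorname{Bi}(\zeta)^2\,d\eta,\qquad\Psi(\eta)=p_0(\eta)+p_1(\eta)\frac{\operatorname{Bi}'(\zeta)}{\operatorname{Bi}(\zeta)}. \tag{14}$$
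On this region $\Psi$ and its first two derivatives are $O(r^C)$.

Fix a small $\delta>0$, and let $m$ be the maximum of $|\Psi|$ for $|\eta|^2\le\delta\mu$. It suffices to prove that
$$m\ge r^{-C}C_\delta^{-\ell}. \tag{15}$$
For then $m\ge e^{-o(r^{3/2})}$, and $|\Psi|\ge m/2$ on a ball of radius $r^{-C}m$. On that ball $\operatorname{Bi}(\zeta)^2\ge r^{-C}e^{w((1-2\delta)\mu)}$. The lemma follows from (14), since $\delta$ is arbitrary.

*Step 2: proof of* (15). We eliminate $\operatorname{Bi}'/\operatorname{Bi}$ by differentiating, as in Siegel's method [Si]. Fix a unit vector $e\in\mathbb R^{d-1}$ and put $\eta=\sqrt{\mu v}\,e$. With $j=0$ or $1$ according to the parity,
$$p_0(\eta)=v^{j/2}f_0(v),\qquad\sqrt\mu\,p_1(\eta)=v^{j/2}f_1(v),$$
where $f_0,f_1$ are real polynomials of degree less than $\ell$. Set $h=\mu^{-3/2}$ and
$$\omega(v)=\mu^{-1/2}\,\frac{\operatorname{Bi}'}{\operatorname{Bi}}\bigl(\mu(1-v)\bigr),\qquad\chi=f_0+f_1\omega=v^{-j/2}\Psi .$$
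Airy's equation gives $h\omega'=\omega^2+v-1$. Hence
$$H:=f_0^2+(v-1)f_1^2+h(f_0'f_1-f_0f_1')=h(\chi'f_1-\chi f_1')+2\chi f_0-\chi^2 .$$

On $[\delta/2,\delta]$ we have $|\chi|\le C_\delta m$ and $|\chi''|\le r^C$. Therefore $|\chi'|\le r^C\sqrt m$, and so $|H|\le r^C\sqrt m$ there. But $H$ is a polynomial of degree at most $2\ell$. Chebyshev's inequality for the growth of polynomials gives
$$|H(v)|\le r^C\sqrt m\,\bigl(C_\delta(1+|v|)\bigr)^{2\ell}\qquad\text{for all }v\in\mathbb R. \tag{16}$$

Let $\gamma$ be the Gaussian probability measure with mean $3$ and variance $1/(4\ell)$. For polynomials $f$ of degree less than $\ell$, expansion in Hermite polynomials gives
$$\|(v-3)f\|_\gamma\le\|f\|_\gamma,\qquad\|f'\|_\gamma\le2\ell\,\|f\|_\gamma,$$
the norms being those of $L^2(\gamma)$. Since $h\ell\to0$, it follows that
$$\int H\,d\gamma\ge(1-2h\ell)\bigl(\|f_0\|_\gamma^2+\|f_1\|_\gamma^2\bigr)\ge\tfrac12\bigl(\|f_0\|_\gamma^2+\|f_1\|_\gamma^2\bigr).$$
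On the other hand, (16) bounds this integral by $r^CC_\delta^\ell\sqrt m$.

The density of $\gamma$ is at least $ce^{-2\ell}$ on $[2,4]$. So the coefficients of $f_0$ and $f_1$ are at most $r^CC_\delta^\ell m^{1/4}$. This holds for every $e$, and therefore a bound of the same form holds for $p_0$ and $\sqrt\mu\,p_1$ on the ball $|\eta|\le\sqrt\mu$. The coefficients of a polynomial of degree less than $\ell$ sum in absolute value to at most $C^\ell$ times its maximum on the unit ball. Hence
$$1=\|Q\|\le r^CC_\delta^\ell m^{1/4},$$
which is (15). ∎

## 6. The semigroup

It remains to prove Lemma 3. Here $d\ge2$ and $0<t\le1$.

Let $p_t$ be the heat kernel of $\Omega$ with the given boundary condition, and let $p^D_t$ be the Dirichlet heat kernel. Extend both by zero. Since $\Omega$ has the $H^1$ extension property,
$$0\le p^D_t\le p_t\le Ct^{-d/2}e^{-c|x-y|^2/t}$$
[Ou, Chapters 4 and 6]. Let $\rho(x)=\operatorname{dist}(x,K)$. Then
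$$p_t-p_t^D\le Ct^{-d/2}e^{-c\rho(y)^2/t}.$$
For $\rho(y)\le\sqrt t$ this follows from the Gaussian bound. Otherwise it follows from the maximum principle in $(t,x)$, since the difference has zero initial data and boundary values $p_t(x,y)$. By symmetry the same bound holds with $\rho(x)$ in place of $\rho(y)$. All of this remains true when $p_t$ is the heat kernel of $\mathbb R^d$.

Let $T^D_t$ be the Bloch–Torrey semigroup for the Dirichlet condition. The potential $igx_1$ is imaginary, so the Trotter product formula shows that the kernels of $T_t$ and $T_t-T^D_t$ are dominated by $p_t$ and $p_t-p_t^D$ respectively. The same holds for $T^0_t$, with the heat kernel of $\mathbb R^d$. Consequently
$$|E_t(x,y)|\le Ct^{-d/2}e^{-c(\rho(x)^2+\rho(y)^2)/t}. \tag{17}$$

Let $b$ denote multiplication by $\exp(-\sqrt{1+|x|^2})$, and put $s=t/2$. Then
$$E_t=(T_sb)(b^{-1}E_s)+(E_sb^{-1})(bT^0_s), \tag{18}$$
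and by (17) the factors containing $E_s$ are Hilbert–Schmidt. For each $n\ge1$,
$$T_sb=\prod_{k=1}^n\bigl(b^{-(k-1)/n}\,T_{s/n}\,b^{k/n}\bigr).$$
By the Gaussian bound, each factor has Hilbert–Schmidt norm at most $C_tn^{3d/4}$. Hence
$$s_{nj}(T_sb)\le\bigl(C_tn^{3d/4}j^{-1/2}\bigr)^n,$$
which is at most $e^{-n}$ once $j\ge C_t'n^{3d/2}$. The operator $bT^0_s$ is treated in the same way. This proves the first assertion of Lemma 3, with $\delta=2/(3d+2)$.

By (18), $E_t$ is a sum of products of Hilbert–Schmidt operators, and the semigroup law gives $\operatorname{tr}E_t=\int E_t(x,x)\,dx$. By (17), the integral over $\Omega$ is $O(t^{(1-d)/2})$. By (2), the integral over $K$ is
$$-(4\pi t)^{-d/2}\int_Ke^{-g^2t^3/12-igtx_1}\,dx=-|K|\,(4\pi t)^{-d/2}\bigl(1+O(t)\bigr).$$
This completes the proof. ∎
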